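\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert#1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Almost square norms on all even duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Banach space containing $c_0$ has, for each $\eps>0$, a $(2+\eps)$-equivalent norm for which the space and all its duals of even order are almost square. The constant $2$ is optimal, and it is attained for $c_0$. We also prove transfinite versions. In particular, $c_0(\Gamma)$ can be renormed so that its bidual is almost square with respect to sets of infinite cardinality $\kappa$ exactly when $|\Gamma|>2^\kappa$. Finally, we obtain square norms on $c_0$ and on $\ell_\infty(\lambda)$ for every uncountable $\lambda$. This answers two questions of Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca.
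\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with unit ball $B_X$ and unit sphere $S_X$, and let $\lambda$ be an infinite cardinal. We call $X$
\begin{enumerate}
\item \emph{ASQ$_{<\lambda}$} if, given $\eps>0$ and $A\subset S_X$ with $|A|<\lambda$, some $h\in S_X$ satisfies
\[ \|x\pm h\|\le 1+\eps \quad\text{for all } x\in A; \]
\item \emph{SQ$_{<\lambda}$} if this can be done with $\eps=0$;
\item \emph{locally almost square (LASQ)} if the condition in (a) holds for singletons $A$.
\end{enumerate}
The ASQ$_{<\aleph_0}$ spaces are the \emph{almost square (ASQ)} spaces of \cite{ALL}. The other cardinals and the \emph{square} properties in (b) come from \cite{ACLLR}. A subscript $\kappa$ in place of ${<}\lambda$ refers to sets with $|A|\le\kappa$. The \emph{even duals} of $X$ are $X,X^{**},X^{****},\dots$, and a norm $\tn{\cdot}$ on $X$ is \emph{$d$-equivalent} if
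\[ \tn{x}\le\|x\|\le d\tn{x}\quad\text{for all }x\in X. \]
Our main result, Theorem~\ref{thm:main}, says that every Banach space containing $c_0$ has, for each $\eps>0$, a $(2+\eps)$-equivalent norm whose even duals are all ASQ. No constant below $2$ will do.

We first recall what is known. ASQ spaces contain $c_0$ \cite[Lemma~2.6]{ALL}, and every space containing $c_0$ has an equivalent ASQ norm \cite{BLR}. The closest work to ours is that of Abrahamsen, H\'ajek and Troyanski \cite{AHT}, who constructed a $4$-equivalent bidual ASQ norm on $\ell_\infty$ and asked whether their constant is optimal. They deduced that dual spaces containing $c_0$ have dual ASQ norms, and that \emph{separable} spaces containing $c_0$ have norms with ASQ bidual. Separability is used there to make $c_0$ complemented. Theorem~\ref{thm:main} contains these three results, removes separability, reaches all even duals at once, and gives the best constant.

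For general spaces containing $c_0$, Avil\'es, Mart\'inez-Cervantes and Rueda Zoca \cite{AMR} found a renorming and an $h\in X^{****}$ with $\|x+h\|=\max\{\|x\|,1\}$ for all $x\in X$. That property does not make the bidual ASQ, since $c_0$ has it in its usual norm.

The transfinite properties are studied in \cite[Section~3]{ACLLR}. It is observed there that the $\ell_\infty$-sum of the spaces $\ell_n(\lambda)$, $n\ge2$, is a bidual ASQ$_{<\lambda}$ space, and that no dual space is square. The authors ask whether every space containing $c_0(\lambda)$ has an equivalent SQ$_{<\lambda}$ norm. They prove this for dual spaces when $\lambda=\aleph_0$, and for spaces of density $\lambda$ when $\lambda$ is regular and uncountable. They single out two open cases: $c_0$ itself, and $\ell_\infty(\lambda)$ for uncountable $\lambda$, where their result needs a measurable cardinal. We settle both cases positively in ZFC.

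The paper is arranged as follows. Section~\ref{sec:obs} gives two obstructions, one on the constant and one on the cardinal. Section~\ref{sec:main} contains the construction and the main theorem. In Section~\ref{sec:trans} the construction is applied to uncountable cardinals. This answers the question from \cite{ACLLR} for all dual spaces, and for all spaces when $\lambda$ is an uncountable strong limit cardinal. In Section~\ref{sec:sq} we construct a square norm on $c_0$.

\section{Two obstructions}\label{sec:obs}

We begin with the lower bound for the constant. It applies in particular to $\ell_\infty$.

\begin{prop}\label{prop:two}
Let $\Omega$ be a compact Hausdorff space. If a $d$-equivalent norm on $C(\Omega)$ is LASQ, then $d\ge2$.
\end{prop}

\begin{proof}
Let $x$ be the positive constant function with $\tn{x}=1$, and let $\eps>0$. Take $h$ with $\tn{h}=1$ and $\tn{x\pm h}\le1+\eps$. Since $x$ is constant,
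\[ 2\le\|x\|_\infty+\|h\|_\infty=\max\|x\pm h\|_\infty\le d(1+\eps).\qedhere \]
\end{proof}

The second obstruction comes from the classical embedding of $\ell_1(2^\kappa)$ into $\ell_\infty(\kappa)$.

\begin{prop}\label{prop:card}
Let $\kappa$ be infinite and $|\Gamma|\le2^\kappa$. Then no equivalent norm on $\ell_1(\Gamma)$ has an ASQ$_\kappa$ dual.
\end{prop}

\begin{proof}
Regard $\Gamma$ as a subset of $\{0,1\}^\kappa$. Let $A\subset\ell_\infty(\Gamma)$ consist of the $\pm1$-valued functions that depend on finitely many coordinates. Then $|A|\le\kappa$. Every choice of signs on a finite subset of $\Gamma$ extends to a member of $A$, so $\|y\|_1=\sup_{x\in A}|x(y)|$ for $y\in\ell_1(\Gamma)$.

Consider a norm on $\ell_1(\Gamma)$ with $\|y\|_1\le\tn{y}\le d\|y\|_1$. In the dual norm, $\tn{x}\le1$ for $x\in A$. Suppose that $\tn{h}=1$ and $\tn{x/\tn{x}\pm h}\le1+\eps$ for all $x\in A$. Choose $y\in\ell_1(\Gamma)$ with $\tn{y}=1$ and $h(y)>1-\eps$. Then $|x(y)|\le2\eps$ for all $x\in A$, whence $1\le d\|y\|_1\le2d\eps$. This fails for small $\eps$.
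\end{proof}

\section{A norm whose even duals are ASQ}\label{sec:main}

The norm in \cite{AHT} combines averages, which force most coordinates of a unit vector to be small, with differences of coordinates, some of which nearly vanish on any given vectors. We borrow this division of labour. The set $K$ below does the work of the averages. The differences are replaced by Rademacher functionals, which brings the constant down to $2$. Other functionals are needed in Section~\ref{sec:trans}, so we start abstractly.

Each $f\in X^*$ extends canonically to every even dual of $X$. The extension preserves the norm and is linear in $f$, and we denote it by $f$ as well. Put $\overline\N=\N\cup\{\infty\}$ and $1/\infty=0$.

Let $\theta\ge1$, $0\le\rho<1$, and let $\Lambda$ be an infinite set. Let $T$ be a disjoint union of sets $T_{m,\xi}$, where $m\in\overline\N$ and $\xi\in\Lambda$. We call these sets \emph{cells} and allow them to be empty. A family $(v_\tau,\phi_\tau)_{\tau\in T}$ in $X\times B_{X^*}$ is a \emph{$(\theta,\rho)$-system} if
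\begin{enumerate}[label=(S\arabic*)]
\item $\|\sum_{i=1}^k\pm v_{\tau_i}\|\le\theta$ for all signs, whenever $\tau_1,\dots,\tau_k$ lie in different cells;
\item $\phi_\tau(v_\tau)=1$, $|\phi_\sigma(v_\tau)|\le\rho$ if $\sigma\ne\tau$ lie in the same cell, and $\phi_\sigma(v_\tau)=0$ if they lie in different cells.
\end{enumerate}
Put $s=(1-\rho)^{-1}$ and $h_\tau=sv_\tau$. For $a\in c_{00}(T)$ write
\[ Va=\sum_{\tau\in T}a_\tau v_\tau,\qquad |a|_{m,\xi}=\sum_{\tau\in T_{m,\xi}}|a_\tau|. \]
Define the convex symmetric sets
\begin{align*}
K&=\Big\{a\in c_{00}(T): |a|_{m,\xi}\le1\text{ and }\sum_{\zeta\in\Lambda}|a|_{m,\zeta}\le m\text{ for all }m,\xi\Big\},\\
D&=\{x\in B_X+sV(K): |\phi_\tau(x)|\le s\text{ for all }\tau\in T\}.
\end{align*}
Every element of $V(K)$ is a convex combination of sums as in (S1). Therefore
\[ B_X\subset D\subset(1+s\theta)B_X. \]
The \emph{associated norm} is the one whose unit ball is the norm closure of $D$. If $X=Y^*$ and all $\phi_\tau$ belong to $Y$, we also have the \emph{associated dual norm}, whose unit ball is the weak$^*$ closure of $D$. Both are $(1+s\theta)$-equivalent.

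In the next two lemmas, $\tn{\cdot}$ is either of these norms and $Z$ is any even dual of $(X,\tn{\cdot})$.

\begin{lem}\label{lem:estimate}
We have $\tn{h_\tau}=1$ for all $\tau\in T$. For every $x\in B_Z$ and $m\in\overline\N$ there is $t:\Lambda\to[0,1]$ with $\sum_\xi t(\xi)\le m$ such that
\begin{equation}\label{eq:key}
\tn{x\pm h_\tau}\le1+\frac1m+t(\xi)+|\phi_\tau(x)|\qquad(\xi\in\Lambda,\ \tau\in T_{m,\xi}).
\end{equation}
If $Z$ is $X$ with the associated norm, then $t$ can be taken countably supported.
\end{lem}

\begin{proof}
The unit vector $e_\tau$ lies in $K$, so $h_\tau\in D$ by (S2). Also $\phi_\tau(h_\tau)=s$, while $|\phi_\tau|\le s$ on the new unit ball. Hence $\tn{h_\tau}=1$.

First let $x=b+sVa\in D$, with $b\in B_X$ and $a\in K$. Put $t(\xi)=|a|_{m,\xi}$. Fix $\tau\in T_{m,\xi}$ and let $c$ be the right-hand side of \eqref{eq:key}. Adding $\pm e_\tau$ to $a$ affects only one cell, and
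\[ |a\pm e_\tau|_{m,\xi}\le1+t(\xi)\le c,\qquad \sum_\zeta|a\pm e_\tau|_{m,\zeta}\le m+1\le cm. \]
Thus $x\pm h_\tau\in c(B_X+sV(K))$. Next we estimate $|\phi_\sigma(x\pm h_\tau)|$. It is at most $s$ if $\sigma\notin T_{m,\xi}$, and at most $|\phi_\tau(x)|+s\le cs$ if $\sigma=\tau$. If $\sigma\in T_{m,\xi}\setminus\{\tau\}$, it is at most
\[ |\phi_\sigma(b)|+s|\phi_\sigma(Va)|+s\rho\le1+st(\xi)+(s-1)\le cs. \]
So $x\pm h_\tau\in cD$, and \eqref{eq:key} holds with a finitely supported $t$.

Now suppose that $x_i\to x$ in a vector topology for which $\tn{\cdot}$ is lower semicontinuous and all $\phi_\tau$ are continuous, and that each $x_i$ satisfies \eqref{eq:key} with some $t_i$. By compactness of $[0,1]^\Lambda$ we may pass to a subnet and assume that $t_i\to t$ pointwise. Then $\sum_\xi t(\xi)\le m$, and $x$ satisfies \eqref{eq:key} with $t$.

This carries the assertion from $D$ to its norm or weak$^*$ closure. By Goldstine's theorem it also carries it from the unit ball of each even dual to that of the next. Finally, a point of the norm closure of $D$ is the limit of a sequence in $D$, and the resulting $t$ is supported in a countable union of finite sets.
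\end{proof}

\begin{lem}\label{lem:cell}
Let $A\subset B_Z$ with $|A|<|\Lambda|$.
\begin{enumerate}
\item For every $m\in\N$ there is $\xi\in\Lambda$ such that
\[ \tn{x\pm h_\tau}\le1+\frac2m+|\phi_\tau(x)|\qquad(x\in A,\ \tau\in T_{m,\xi}). \]
\item If $\Lambda$ is uncountable and $Z$ is $X$ with the associated norm, then there is $\xi\in\Lambda$ such that
\[ \tn{x\pm h_\tau}\le1+|\phi_\tau(x)|\qquad(x\in A,\ \tau\in T_{\infty,\xi}). \]
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in A$ take $t_x$ from Lemma~\ref{lem:estimate}. In (a) the sets $\{\xi:t_x(\xi)>1/m\}$ are finite. In (b), where $m=\infty$, the sets $\{\xi:t_x(\xi)>0\}$ are countable. In neither case do these $|A|$ sets cover $\Lambda$, and any $\xi$ outside their union works.
\end{proof}

To find systems we use a form of James's distortion theorem \cite{J}; compare \cite{DRT} and \cite{R2} for dual spaces. We include the proof since we need arbitrary index sets.

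\begin{lem}\label{lem:james}
Let $\Gamma$ be infinite, let $X$ contain an isomorphic copy of $c_0(\Gamma)$, and let $\theta>1$. Then there are an operator $U:c_0(\Gamma)\to X$ and functionals $f_\gamma\in B_{X^*}$ such that
\[ \|U\|\le\theta\quad\text{and}\quad f_\gamma(Ua)=a_\gamma\text{ for all }a\text{ and }\gamma. \]
If $X=Y^*$, we can take $f_\gamma\in B_Y$, and then $U$ extends to $\ell_\infty(\Gamma)$ with the same two properties.
\end{lem}

\begin{proof}
Define $\delta$ by $\theta=(1-2\delta)^{-1}$, and let $J:c_0(\Gamma)\to X$ be an isomorphic embedding. For $E\subset\Gamma$ let $M(E)$ be the norm of $J$ on $c_0(E)$. Put $M=\inf\{M(E):|E|=|\Gamma|\}>0$, and fix $E$ with $|E|=|\Gamma|$ and $(1-\delta)M(E)<M$.

Removing fewer than $|\Gamma|$ finite sets from $E$ does not change its cardinality. Hence, by recursion, there are $z_\gamma\in B_{c_0(E)}$, $\gamma\in\Gamma$, with disjoint finite supports and $\|Jz_\gamma\|>(1-\delta)M(E)$. The vectors $y_\gamma=Jz_\gamma/M(E)$ satisfy $\|y_\gamma\|>1-\delta$ and $\|\sum a_\gamma y_\gamma\|\le\|a\|_\infty$ for $a\in c_0(\Gamma)$.

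Choose $g_\gamma\in B_{X^*}$, in $B_Y$ if $X=Y^*$, with $g_\gamma(y_\gamma)>1-\delta$. Note that $\sum_\beta|g_\gamma(y_\beta)|\le1$. Consider $G=(g_\gamma(y_\beta))_{\gamma,\beta}$ in the Banach algebra of matrices normed by $\sup_\gamma\sum_\beta|G_{\gamma\beta}|$. We have $\|G-I\|\le2\delta$, so $G$ has an inverse $H$ with $\|H\|\le\theta$. Now take
\[ Ue_\gamma=\theta y_\gamma,\qquad f_\gamma=\theta^{-1}\sum_\beta H_{\gamma\beta}g_\beta. \]
When $X=Y^*$, the required extension is the adjoint of the operator $Y\to\ell_1(\Gamma)$ given by $y\mapsto(\theta y_\gamma(y))_\gamma$.
\end{proof}

If $X$ contains $c_0(\Gamma)$ isometrically, the first assertion holds with $\theta=1$ by the Hahn--Banach theorem.

We call a $(\theta,0)$-system a \emph{Bessel system} if $\|\sum c_\tau\phi_\tau\|\le\|c\|_2$ for every finitely supported $c$ whose support lies in one cell. In that case
\begin{equation}\label{eq:bessel}
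\sum_{\tau\in T_{m,\xi}}\phi_\tau(x)^2\le\|x\|^2
\end{equation}
for every cell and every $x$ in an even dual of $X$, where $\|\cdot\|$ is the original norm. We are ready for the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a Banach space containing an isomorphic copy of $c_0$, and let $\eps>0$. Then $X$ has a $(2+\eps)$-equivalent norm whose even duals are all ASQ. Moreover:
\begin{enumerate}
\item if $X=Y^*$, the norm can be chosen dual to an equivalent norm on $Y$;
\item if $X$ contains $c_0$ isometrically, there is a $2$-equivalent norm whose even duals are all ASQ.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:james} with $\theta=1+\eps$, or with $\theta=1$ in case (b), to the countable set
\[ \Gamma=\{(m,\xi,\omega):m,\xi\in\N,\ \omega\in\{-1,1\}^m\}. \]
Take $\Lambda=\N$, $T_{\infty,\xi}=\emptyset$, and $T_{m,\xi}=\{(m,\xi,j):1\le j\le m\}$ for $m\in\N$. Summing over $\omega\in\{-1,1\}^m$, put
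\[ v_{(m,\xi,j)}=U\Big(\sum_\omega\omega_je_{(m,\xi,\omega)}\Big),\qquad
\phi_{(m,\xi,j)}=2^{-m}\sum_\omega\omega_jf_{(m,\xi,\omega)}. \]
Different cells use disjoint parts of $\Gamma$, which gives (S1). The functions $\omega\mapsto\omega_j$ are orthonormal for the uniform probability, which gives (S2) with $\rho=0$. It also gives
\[ \Big\|\sum_jc_j\phi_{(m,\xi,j)}\Big\|\le2^{-m}\sum_\omega\Big|\sum_jc_j\omega_j\Big|\le\|c\|_2. \]
So this is a Bessel system. Equip $X$ with the associated norm, or with the associated dual norm in case (a). This norm is $(1+\theta)$-equivalent.

Let $Z$ be an even dual, let $x_1,\dots,x_k\in B_Z$, and let $m\in\N$. Choose $\xi$ by Lemma~\ref{lem:cell}(a). Since $\|x_i\|\le1+\theta$ and $|T_{m,\xi}|=m$, inequality \eqref{eq:bessel} yields $\tau\in T_{m,\xi}$ with $\sum_i\phi_\tau(x_i)^2\le k(1+\theta)^2/m$. Thus $\tn{h_\tau}=1$ and
\[ \tn{x_i\pm h_\tau}\le1+\frac2m+(1+\theta)\sqrt{\frac km}\qquad(i=1,\dots,k). \]
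The right-hand side tends to $1$ as $m\to\infty$, so $Z$ is ASQ.
\end{proof}

\begin{cor}\label{cor:opt}
There is a $2$-equivalent bidual norm on $\ell_\infty$ whose even duals are all ASQ. No $d$-equivalent norm on $\ell_\infty$ with $d<2$ is even LASQ. In particular, the constant $2$ in Theorem~\ref{thm:main} cannot be lowered.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(b) to $c_0$ and pass to the bidual. The rest is Proposition~\ref{prop:two}.
\end{proof}

\begin{rem}
The question in \cite[Remark~3.5]{AHT} concerns the least $k$ for which a bidual ASQ norm on $\ell_\infty$ satisfies $k^{-1}\|x\|_\infty\le\|x\|\le k\|x\|_\infty$. The value obtained there is $2$. By Corollary~\ref{cor:opt} the least value is $\sqrt2$.
\end{rem}

\begin{cor}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ contains an isomorphic copy of $c_0$.
\item $X$ has an equivalent norm whose bidual is ASQ.
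\item $X$ has an equivalent norm whose even duals are all ASQ.
\end{enumerate}
\end{cor}

\begin{proof}
Only (b)$\Rightarrow$(a) remains. If $X^{**}$ is ASQ, then so is $X$ by local reflexivity, and ASQ spaces contain $c_0$ \cite[Lemma~2.6]{ALL}.
\end{proof}

\section{Transfinite almost square norms}\label{sec:trans}

We first treat dual spaces, which have room for large Bessel systems. The use of independent signs and of injectivity to exhibit Hilbertian structure in $\ell_\infty(\lambda)$ goes back to Rosenthal \cite{R0,R1}.

\begin{thm}\label{thm:dual}
Let $\lambda$ be an uncountable cardinal, let $X$ be a dual Banach space containing an isomorphic copy of $c_0(\lambda)$, and let $\eps>0$.
\begin{enumerate}
\item $X$ has a $(2+\eps)$-equivalent SQ$_{<\lambda}$ norm whose even duals are all ASQ$_{<\lambda}$. For $X=\ell_\infty(\lambda)$ the constant can be taken to be $2$.
\item $X$ is isomorphic to a dual space whose even duals are all ASQ$_{<\lambda}$.
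\end{enumerate}
\end{thm}

\begin{proof}
Suppose we have a Bessel system in which $\Lambda$ and all cells have cardinality $\lambda$. By \eqref{eq:bessel}, a vector in an even dual is annihilated by all but countably many $\phi_\tau$ from a given cell. So, given fewer than $\lambda$ vectors, every cell contains a $\tau$ such that $\phi_\tau$ annihilates them all. By Lemma~\ref{lem:cell}, the associated norm is then SQ$_{<\lambda}$, and all even duals of either norm are ASQ$_{<\lambda}$. It remains to find such systems. In both parts we take $\Lambda=\lambda$ and $T_{m,\xi}=\{(m,\xi,j):j<\lambda\}$, and we write $r_j$ for the $j$th coordinate function on $\{-1,1\}^\lambda$.

(a) Let $G$ be the group of those $\omega\in\{-1,1\}^\lambda$ that have only finitely many negative coordinates. It is abelian, so there is an invariant mean $\mathfrak m$ on $\ell_\infty(G)$. Invariance under the change of one sign gives $\mathfrak m(r_jr_k)=0$ for $j\ne k$.

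The set $\Gamma=\overline\N\times\lambda\times G$ has cardinality $\lambda$. Take $U:\ell_\infty(\Gamma)\to X$ and $(f_\gamma)$ from Lemma~\ref{lem:james} with $\theta=1+\eps$. For $X=\ell_\infty(\lambda)$ we can take $\theta=1$. Let $v_{(m,\xi,j)}$ be the image under $U$ of the function that equals $r_j$ on $\{(m,\xi)\}\times G$ and vanishes elsewhere, and put
\[ \phi_{(m,\xi,j)}(x)=\mathfrak m\big(\omega\mapsto r_j(\omega)f_{(m,\xi,\omega)}(x)\big). \]
This is a $(\theta,0)$-system. It is a Bessel system because, by the Cauchy--Schwarz inequality,
\[ \Big\|\sum_jc_j\phi_{(m,\xi,j)}\Big\|\le\mathfrak m\Big(\Big|\sum_jc_jr_j\Big|\Big)\le\|c\|_2. \]

(b) Let $X=Y^*$, and let $\mu$ be the Haar probability on $\{-1,1\}^\lambda$. Let $Y_0$ be the $\ell_1$-sum of copies of $L_1(\mu)$ indexed by $\overline\N\times\lambda$, and put $L=Y_0^*$. Since $Y_0$ has density $\lambda$, the space $L$ embeds into $\ell_\infty(\lambda)$, and hence into $X$ by Lemma~\ref{lem:james}. As an $\ell_\infty$-sum of copies of $L_\infty(\mu)$, the space $L$ is injective, and it is isomorphic to its square. Therefore
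\[ X\simeq L\oplus_\infty X=(Y_0\oplus_1Y)^*. \]
Let $v_{(m,\xi,j)}\in L$ and $\phi_{(m,\xi,j)}\in Y_0$ both be $r_j$, placed in the summand with index $(m,\xi)$. This is a Bessel system in $(Y_0\oplus_1Y)^*$ whose functionals lie in the predual. The associated dual norm has the required properties.
\end{proof}

For arbitrary spaces we use a partition theorem instead. Put $\exp_0(\kappa)=\kappa$ and $\exp_{r+1}(\kappa)=2^{\exp_r(\kappa)}$, and let $[\lambda]^r$ be the set of $r$-element subsets of $\lambda$. The Erd\H os--Rado theorem \cite{ER} states the following. If $\nu$ is infinite, $r\ge1$ and $\lambda>\exp_{r-1}(\nu)$, then every colouring of $[\lambda]^r$ with $\nu$ colours is constant on $[H]^r$ for some $H\subset\lambda$ of cardinality $\nu^+$.

\begin{thm}\label{thm:er}
Let $\lambda$ be uncountable, let $X$ contain an isomorphic copy of $c_0(\lambda)$, let $r$ be an odd positive integer, and let $\eps>0$. Then $X$ has a $(2+1/r+\eps)$-equivalent norm such that, for every infinite $\kappa$ with $\exp_r(\kappa)<\lambda$,
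\begin{enumerate}
\item all even duals are ASQ$_\kappa$;
\item $X$ is SQ$_\kappa$.
\end{enumerate}
If $X=Y^*$, there is also a $(2+1/r+\eps)$-equivalent norm which satisfies (a) and is dual to an equivalent norm on $Y$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:james} to $\Gamma=\overline\N\times\lambda\times[\lambda]^r$ with $\theta=1+\eps/2$. Take $\Lambda=\lambda$ and $T_{m,\xi}=\{(m,\xi)\}\times[\lambda]^{r+1}$. For $F=\{\alpha_0<\dots<\alpha_r\}$ write $F_i=F\setminus\{\alpha_i\}$ and put
\[ v_{(m,\xi,F)}=\sum_{i=0}^r(-1)^iUe_{(m,\xi,F_i)},\qquad
\phi_{(m,\xi,F)}=\frac1{r+1}\sum_{i=0}^r(-1)^if_{(m,\xi,F_i)}. \]
Two different $(r+1)$-element sets have at most one $r$-element subset in common. So this is a $(\theta,1/(r+1))$-system. Here $s=1+1/r$, and $1+s\theta\le2+1/r+\eps$.

Let $A$ be a subset of an even dual with $|A|\le\kappa$, and fix a cell $T_{m,\xi}$. Give $E\in[\lambda]^r$ the colour $(f_{(m,\xi,E)}(x))_{x\in A}\in\R^A$. There are at most $2^\kappa$ colours, and $\lambda>\exp_{r-1}(2^\kappa)$. Hence there is $F\in[\lambda]^{r+1}$ such that $F_0,\dots,F_r$ have the same colour. Since $r+1$ is even, $\phi_{(m,\xi,F)}$ vanishes on $A$. All assertions now follow from Lemma~\ref{lem:cell}.
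\end{proof}

The case $r=1$ and Proposition~\ref{prop:card} give the exact range of cardinals in which the main theorem of \cite{AHT} has a transfinite analogue.

\begin{cor}
For an infinite cardinal $\kappa$ and a set $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $|\Gamma|>2^\kappa$.
\item $c_0(\Gamma)$ has an equivalent norm whose bidual is ASQ$_\kappa$.
\item $\ell_1(\Gamma)$ has an equivalent norm whose dual is ASQ$_\kappa$.
\end{enumerate}
\end{cor}

Recall that $\lambda$ is a \emph{strong limit} if $2^\kappa<\lambda$ whenever $\kappa<\lambda$.

\begin{cor}\label{cor:strong}
For an uncountable cardinal $\lambda$ the following are equivalent.
\begin{enumerate}
\item $\lambda$ is a strong limit.
\item Every Banach space containing $c_0(\lambda)$ has, for each $\eps>0$, a $(2+\eps)$-equivalent SQ$_{<\lambda}$ norm whose even duals are all ASQ$_{<\lambda}$.
\item $c_0(\lambda)$ has an equivalent norm whose bidual is ASQ$_{<\lambda}$.
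\end{enumerate}
\end{cor}

\begin{proof}
If (a) holds, then $\exp_r(\kappa)<\lambda$ for all $r$ and all $\kappa<\lambda$. So (b) follows from Theorem~\ref{thm:er} with $r$ large. Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:card}.
\end{proof}

\begin{rem}
The change of predual in Theorem~\ref{thm:dual}(b) cannot be avoided. The space $\ell_\infty(\omega_1)$ is isomorphic to a dual ASQ$_{\aleph_0}$ space, but by Proposition~\ref{prop:card} the predual cannot be isomorphic to $\ell_1(\omega_1)$. We do not know whether the term $1/r$ in Theorem~\ref{thm:er} is needed.
\end{rem}

\section{A square norm on $c_0$}\label{sec:sq}

We finish with square norms in the countable case. In \cite[Section~2]{ACLLR}, following \cite[Example~6.4]{ALL}, the Borsuk--Ulam theorem is applied to odd functions on spheres to obtain a separable SQ$_{<\aleph_0}$ space. We transfer that idea to $c_0$ by means of partitions of unity at rapidly decreasing scales.

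\begin{lem}\label{lem:sq}
For every $n\in\N$ there is a norm $\|\cdot\|_n$ on $c_0$ with
\[ \tfrac12\|x\|_\infty\le\|x\|_n\le\tfrac43\|x\|_\infty \]
and the following property. If $\|x^i\|_\infty\le1/24$ for $i=1,\dots,n$, then there is $h\in c_0$ with $\|h\|_n=1$ and $\|x^i\pm h\|_n\le1$ for all $i$.
\end{lem}

\begin{proof}
Let $S$ be the Euclidean unit sphere of $\R^{n+1}$. Choose recursively numbers $1=d_0>d_1>\dots$ tending to $0$ and finite continuous partitions of unity $(\psi_p)_{p\in P_k}$ on $S$, $k\ge0$, with the following two properties. For $p\in P_k$ the set $\{\psi_p>0\}$ has diameter less than $d_k$, and
\begin{equation}\label{eq:osc}
\sum_{p\in P_k}|\psi_p(u)-\psi_p(w)|\le8^{-j}\quad\text{if }k<j\text{ and }|u-w|\le d_j.
\end{equation}
Let $P$ be the disjoint union of the $P_k$, and identify $c_0$ with $c_0(P)$. Put
\[ Rx=\sum_{k\ge0}4^{-k}\sum_{p\in P_k}x_p\psi_p,\qquad Qx(u)=\frac{Rx(u)-Rx(-u)}2, \]
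and $\|x\|_n=\max\{\|Qx\|_\infty,\frac12\|x\|_\infty\}$. The stated bounds hold.

Let $x^1,\dots,x^n$ be given. The functions $Qx^i$ are odd and continuous, so by the Borsuk--Ulam theorem they have a common zero $w\in S$. Put
\[ \eta_j=\sup\{|x^i_p|:i\le n,\ p\in P_k,\ k\ge j\},\qquad b_j=2^{-j}/8+3\eta_j. \]
Then $0<b_j\le1/4$ and $b_j\to0$. If $|u-w|\le d_j$, then \eqref{eq:osc} gives
\[ |Rx^i(u)-Rx^i(w)|\le\frac43\Big(\frac{8^{-j}}{24}+2\eta_j4^{-j}\Big)\le4^{-j}b_j, \]
and likewise for $-u$ and $-w$. Write $d(u)$ for the distance from $u$ to $\{w,-w\}$. Since $Qx^i$ is odd and vanishes at $w$, we obtain
\begin{equation}\label{eq:cusp}
|Qx^i(u)|\le4^{-j}b_j\quad\text{if }d(u)\le d_j.
\end{equation}

Put $a_{j+1}=4b_j$ for $j\ge0$, and $a_0=1-\sum_{k\ge1}4^{-k}a_k$. Then $0<a_k\le1$, $a_k\to0$, and $\sum_{k\ge0}4^{-k}a_k=1$. For $p\in P_k$ let $h_p=a_k$ if $\psi_p(w)>0$, let $h_p=-a_k$ if $\psi_p(-w)>0$, and let $h_p=0$ otherwise. The first two cases exclude each other because $d_k<2$. We have $h\in c_0(P)$, $\|h\|_\infty\le1$, and $Qh(w)=1$. Moreover, the $k$th term of $Rh$ is bounded by $4^{-k}a_k$ and vanishes at $\pm u$ when $d(u)\ge d_k$.

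We claim that $|Qh(u)|+|Qx^i(u)|\le1$ for all $u\in S$. If $d(u)=0$, the second term vanishes. If $d(u)\ge d_0$, the first term vanishes. If $d_{j+1}\le d(u)<d_j$, then
\[ |Qh(u)|\le1-4^{-j-1}a_{j+1}=1-4^{-j}b_j, \]
and \eqref{eq:cusp} applies. This proves the claim. As $\|x^i\pm h\|_\infty\le2$, we conclude that $\|h\|_n=1$ and $\|x^i\pm h\|_n\le1$.
\end{proof}

\begin{thm}
Every Banach space containing a complemented copy of $c_0$ has an equivalent SQ$_{<\aleph_0}$ norm whose even duals are all ASQ. This applies to $c_0$ itself and to every separable space containing $c_0$.
\end{thm}

\begin{proof}
Let $W$ be the $c_0$-sum of the spaces $(c_0,\|\cdot\|_n)$. It is isomorphic to $c_0$, since the bounds in Lemma~\ref{lem:sq} do not depend on $n$. Given $x^1,\dots,x^k\in B_W$, choose $n\ge k$ so large that their $n$th components have supremum norm at most $1/24$. Lemma~\ref{lem:sq} gives $h\in S_W$, supported in the $n$th summand, with $\|x^i\pm h\|\le1$ for all $i$.

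If $X$ contains a complemented copy of $c_0$, then $X\simeq X_1\oplus_\infty W$, where $X_1$ is $X$ with the norm of Theorem~\ref{thm:main}. This sum is SQ$_{<\aleph_0}$ by the previous paragraph. Each of its even duals is an $\ell_\infty$-sum with an even dual of $X_1$ as a summand, and is therefore ASQ. The separable case follows from Sobczyk's theorem.
\end{proof}

\begin{rem}
We have not answered the question from \cite{ACLLR} in full. Our results leave open the case of general non-dual spaces when $\lambda$ is not a strong limit, and when $\lambda=\aleph_0$ and no copy of $c_0$ is complemented.
\end{rem}

\end{document}
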